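\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}

\title{A short proof of the singular limit of an Allen--Cahn equation
with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Kettani, Funaki, Hilhorst, Park and Sethuraman proved that an Allen--Cahn
equation with nonlinear diffusion forms, at time $\mu^{-1}\e^2|\ln\e|$, a layer
of width $O(\e)$ which then follows mean curvature flow. We give a short proof
of this theorem, with the same hypotheses, time and width. An explicit rational
sub-solution moves the solution a small fixed distance away from the unstable
state. A single sub-solution of Fife--McLeod type then completes the generation
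and also controls the propagation. No estimate on the flow of the reaction term
is needed.
\end{abstract}

\noindent MSC 2020: 35K57, 35B40.\\
Keywords: Allen--Cahn equation, nonlinear diffusion, singular limit,
mean curvature flow.

\section{Introduction}

For small $\e>0$, solutions of the Allen--Cahn equation
$u_t=\Delta u+\e^{-2}f(u)$ with a balanced bistable reaction term \cite{AC}
quickly separate into two phases, and the layer between the phases moves by mean
curvature \cite{Chen,AHM}. This paper concerns the corresponding problem with
nonlinear diffusion,
\[
(P^\e)\quad
\begin{cases}
u_t=\Delta\vp(u)+\e^{-2}f(u) & \text{in } D\times(0,\infty),\\
\partial_\nu\vp(u)=0 & \text{on } \partial D\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in } D,
\end{cases}
\]
on a smooth bounded domain $D\subset\R^N$, $N\ge2$, with outer normal $\nu$.

The hypotheses are those of \cite{EFHPS}. The zeros of $f\in C^2(\R)$ are
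exactly $\alpha_-<\alpha<\alpha_+$, the function $\vp$ is in $C^4(\R)$, and
\begin{equation}\label{hyp}
f'(\alpha_\pm)<0,\qquad \mu:=f'(\alpha)>0,\qquad \vp'\ge C_\vp>0,\qquad
\int_{\alpha_-}^{\alpha_+}\vp'(s)f(s)\,ds=0 .
\end{equation}
The datum $u_0$ is in $C^2(\overline D)$, and $\Gamma_0=\{u_0=\alpha\}\Subset D$
is a closed hypersurface of class $C^{4+\vartheta}$, $0<\vartheta<1$. With
$D_0^-$ and $D_0^+$ the parts of $D$ inside and outside $\Gamma_0$, we require
\begin{equation}\label{hyp0}
\nabla u_0\ne0 \ \text{ on }\Gamma_0,\qquad u_0<\alpha\ \text{ in }D_0^-,\qquad
u_0>\alpha\ \text{ in }D_0^+\cup\partial D .
\end{equation}
(The last condition is understood up to $\partial D$ in \cite{EFHPS} as well;
see Section 3.4 there.) We write
$u^\e\in C(\overline D\times[0,\infty))\cap C^{2,1}(\overline D\times(0,\infty))$
for the classical solution.

Problem $(P^\e)$ comes from the Glauber+Zero-range particle system \cite{GZ}.
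Its singular limit was established by El Kettani, Funaki, Hilhorst, Park and
Sethuraman \cite{EFHPS}, who adapted the method of Chen \cite{Chen} and of
Alfaro, Hilhorst and Matano \cite{AHM}. Funaki and Park \cite{FP} carried that
method over to anisotropic diffusion, and Xu and Zhou \cite{XZ} treated a
stochastic version with prepared data. Our aim is a simpler proof of the two main
theorems of \cite{EFHPS}. Put
\[
t^\e=\mu^{-1}\e^2|\ln\e|,\qquad \eta_0=\min(\alpha-\alpha_-,\alpha_+-\alpha).
\]
The first theorem describes the generation of the interface.

\begin{thm}\label{thm:gen}
For each $\eta\in(0,\eta_0)$ there are $\e_0,M_0>0$ such that, for
$0<\e<\e_0$ and $x\in D$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\alpha_--\eta\le u^\e(x,t^\e)\le\alpha_++\eta$;
\item $u^\e(x,t^\e)\ge\alpha_+-\eta$ whenever $u_0(x)\ge\alpha+M_0\e$;
\item $u^\e(x,t^\e)\le\alpha_-+\eta$ whenever $u_0(x)\le\alpha-M_0\e$.
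\end{enumerate}
\end{thm}

The limit interface $\Gamma_t$ starts from $\Gamma_0$. Its normal velocity
$\mathcal V$ and mean curvature $\kappa$ satisfy
\begin{equation}\label{IP}
\mathcal V=-(N-1)\lambda_0\kappa,\qquad
\lambda_0=\frac{\int_{\alpha_-}^{\alpha_+}\vp'(u)\sqrt{W(u)}\,du}
{\int_{\alpha_-}^{\alpha_+}\sqrt{W(u)}\,du},\qquad
W(u)=\int_u^{\alpha_+}\vp' f .
\end{equation}
This flow has a unique solution of class $C^{4+\vartheta,(4+\vartheta)/2}$ for a
short time \cite{Chen}. Let $[0,T]$ be any interval on which such a solution
$\Gamma_t\Subset D$ exists, and let $D_t^-$ and $D_t^+$ be the parts of $D$
inside and outside $\Gamma_t$. The principal result combines generation and
propagation.

\begin{thm}\label{thm:prop}
For each $\eta\in(0,\eta_0)$ there are $\e_0,C>0$ such that, for $0<\e<\e_0$ and
$t^\e\le t\le T$,
\begin{align*}
\alpha_--\eta\le u^\e(x,t)\le\alpha_++\eta &\quad\text{for all } x\in D,\\
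|u^\e(x,t)-\alpha_\pm|\le\eta &\quad\text{for } x\in D_t^\pm \text{ with }
\operatorname{dist}(x,\Gamma_t)\ge C\e .
\end{align*}
\end{thm}

In \cite{AHM,EFHPS,FP} generation is proved first, by following the flow
$Y(\tau,\zeta)$ of $Y_\tau=f(Y)$ from the unstable zero all the way to the stable
ones. This takes a series of lemmas with sharp bounds on $Y$, $Y_\zeta$ and
$Y_{\zeta\zeta}/Y_\zeta$ for unbounded times, which \cite{EFHPS,FP} import from
\cite{AHM}. Our main observation is that this analysis can be dropped. The
sub-solution used for propagation is modelled on that of Fife and McLeod
\cite{FM}, and theirs does not require the solution to be close to $\alpha_+$ on
the positive side: any fixed level above $\alpha$ is enough. Such a level is
reached at time $t^\e-R\e^2$, for any fixed $R$, by comparison with a logistic
equation, which is solved by a rational function. The propagation sub-solution
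does the rest in the remaining time $R\e^2$. Theorem \ref{thm:gen} thus becomes a
corollary of Theorem \ref{thm:prop}.

The second simplification is to perturb $\vp(u)$ instead of $u$. The unknown
$\vp(u)$ is used in \cite{EFHPS} to solve the profile equations, but the
sub-solutions there are sums in the variable $u$. In our construction the
diffusion term is linear. This removes the expansion of $\Delta\vp(u^\pm)$, the
estimates for the Laplacian of its Taylor remainder, and the study of the sign of
$f'(U_0)+(\vp'(U_0))_{zz}$ in \cite[Section 4.3]{EFHPS}.

The other ingredients are known. The cut-offs, the first-order corrector and the
form of the time-dependent shifts come from \cite{Chen,AHM,EFHPS}, and logistic
dynamics govern generation for the Fisher--KPP equation in \cite{AD}. We prove
everything that we need about them.

For completeness we also deduce the description of the profile given in
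\cite{EFHPS}. Here we follow the known argument of \cite{BH,AM,EFHPS}, and it
plays no part in the proofs of the two theorems above. Let $U_0$ be the
increasing solution of $\vp(U_0)''+f(U_0)=0$ with $U_0(0)=\alpha$ and
$U_0(\pm\infty)=\alpha_\pm$.

\begin{thm}\label{thm:profile}
Let $\rho>1$. For small $\e$ and $\rho t^\e\le t\le T$, the set
$\Gamma^\e_t=\{u^\e(\cdot,t)=\alpha\}$ is a normal graph over $\Gamma_t$. If
$d^\e$ is the signed distance to $\Gamma_t^\e$, negative inside, then
\[
\lim_{\e\to0}\ \sup_{x\in D,\ \rho t^\e\le t\le T}
\big|u^\e(x,t)-U_0\big(d^\e(x,t)/\e\big)\big|=0 .
\]
\end{thm}

\begin{rmk}
Only two derivatives of $\vp$ enter our estimates. The proofs also apply to
$D=\mathbb T^N$, where the steps concerning $\partial D$ are omitted.
\end{rmk}

Section \ref{sec:motion} explains the value of $\lambda_0$ and constructs the
wave and its corrector. Section \ref{sec:gen} treats the departure from the
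unstable state. Theorems \ref{thm:gen} and \ref{thm:prop} are proved in Section
\ref{sec:prop}, and Theorem \ref{thm:profile} in Section \ref{sec:profile}. The
letters $c,C$ denote positive constants independent of $\e$.

\section{Derivation of the interface motion equation}\label{sec:motion}

After adding a constant to $\vp$ we may assume $\vp(\alpha)=0$. Set
\[
v=\vp(u^\e),\quad v_0=\vp(u_0),\quad \beta_\pm=\vp(\alpha_\pm),\quad
g=f\circ\vp^{-1},\quad b=(\vp^{-1})'>0 .
\]
Then $\partial_\nu v=0$ on $\partial D$ and $\cL v=0$, where
\[
\cL w:=\e^2\big(b(w)w_t-\Delta w\big)-g(w).
\]
The function $g$ is positive on $(-\infty,\beta_-)\cup(0,\beta_+)$ and negative
on $(\beta_-,0)\cup(\beta_+,\infty)$. By \eqref{hyp},
\[
g'(\beta_\pm)<0,\qquad g'(0)=\mu b(0),\qquad \int_{\beta_-}^{\beta_+}g=0 .
\]

Let $\bar d$ be the signed distance to $\Gamma_t$, positive in $D_t^+$. Equation
\eqref{IP} says that $\bar d_t=\lambda_0\Delta\bar d$ on $\Gamma_t$. If one
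applies $\cL$ to $V(z)+\e(\Delta\bar d)\Psi(z)$, with $z=\bar d/\e$, the terms of
order $1$ and $\e$ cancel when
\begin{equation}\label{profiles}
V''+g(V)=0,\qquad \Psi''+g'(V)\Psi=(\lambda_0b(V)-1)V' .
\end{equation}
The value of $\lambda_0$ is the one that allows $\Psi$ to be bounded. We see this
from the usual variation of constants formula (compare \cite{AHM,FP}).

\begin{lem}\label{lem:profiles}
There are solutions $V,\Psi$ of \eqref{profiles} on $\R$ with $V(0)=0$,
$V(\pm\infty)=\beta_\pm$, $V'>0$ and
\begin{equation}\label{decay}
V'+|V''|+|\Psi|+|\Psi'|+|\Psi''|\le Ce^{-c|z|}.
\end{equation}
\end{lem}

\begin{proof}
On $[\beta_-,\beta_+]$ let
$\sigma(s)=\big(2\int_s^{\beta_+}g\big)^{1/2}=\sqrt{2W(\vp^{-1}(s))}$. The
function $\sigma^2$ is positive in the interior and has nondegenerate double
zeros at $\beta_\pm$, so $\sigma(s)$ is comparable to $(s-\beta_-)(\beta_+-s)$.
Hence the solution of $V'=\sigma(V)$, $V(0)=0$, is increasing and tends to
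$\beta_\pm$ exponentially. It satisfies $V''=-g(V)$, and $V'$, $V''$ decay
exponentially.

Let $G(s)=\int_{\beta_-}^s(\lambda_0b-1)\sigma$. After the substitution
$s=\vp(u)$, the definition of $\lambda_0$ reads $G(\beta_+)=0$. Thus $G$ vanishes
at both endpoints and $|G'|\le C\sigma$, which gives $|G|\le C\sigma^2$. Define
\[
\Psi=V'\Theta,\qquad
\Theta(z)=\int_0^z\frac{G(V(y))}{\sigma(V(y))^2}\,dy .
\]
Since $V'''+g'(V)V'=0$, we have
\[
V'\big(\Psi''+g'(V)\Psi\big)=(V'^2\Theta')'=(G(V))'=(\lambda_0b(V)-1)V'^2 .
\]
As $\Theta'$ is bounded, $\Psi$ and $\Psi'$ decay exponentially, and so does
$\Psi''$ by the equation.
\end{proof}

Note that $U_0=\vp^{-1}(V)$.

\begin{rmk}\label{rmk:sym}
It suffices below to prove lower bounds for $v$. Indeed, replacing
$v$, $\bar d$, $\beta_\pm$, $b(s)$, $g(s)$, $V(z)$ by
$-v$, $-\bar d$, $-\beta_\mp$, $b(-s)$, $-g(-s)$, $-V(-z)$ preserves $\lambda_0$
and all the properties above. It reverses the sign of $v_0$ on $\partial D$, but
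we shall use only that $v_0$ has one strict sign there.
\end{rmk}

\section{Generation of the interface: the initial stage}\label{sec:gen}

\subsection{Comparison principle}

\begin{lem}\label{lem:comp}
Let $0\le t_1<t_2$, and let $w:\overline D\times[t_1,t_2]\to[-\infty,\infty)$ be
continuous. On the set where $w$ is finite, suppose that it is $C^{2,1}$ and that
$\partial_\nu w=0$ on $\partial D$. If $w<v$ at time $t_1$, and $\cL w<0$ at every
point where $w=v$, then $w<v$ on $\overline D\times[t_1,t_2]$.
\end{lem}

\begin{proof}
Otherwise $v-w$ has a first zero $(x,t)$, with $t>t_1$. There $(v-w)_t\le0$ and
$\nabla(v-w)=0$; if $x\in\partial D$, the normal derivative vanishes by the
boundary conditions. So the Hessian of $v-w$ is nonnegative on a half-space of
directions, hence on all directions. Since $w=v$ at this point, we get
$\cL w\ge\cL v=0$, a contradiction.
\end{proof}

Fix $\Lambda>\beta_+-\beta_-$ with $\beta_--\Lambda<v_0<\beta_++\Lambda$ on
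$\overline D$. For $w=\beta_--\Lambda e^{-ct/\e^2}$ we have
$\cL w=c\,b(w)(\beta_--w)-g(w)$. This is negative for small $c$, because
$g(s)/(\beta_--s)$ has a positive lower bound on $[\beta_--\Lambda,\beta_-)$.
By Lemma \ref{lem:comp} and Remark \ref{rmk:sym},
\begin{equation}\label{outer}
\beta_--\Lambda e^{-ct/\e^2}<v<\beta_++\Lambda e^{-ct/\e^2}.
\end{equation}
In particular $v$ takes values in $I=[\beta_--\Lambda,\beta_++\Lambda]$. We write
$b_*=\min_Ib$ and $b^*=\max_Ib$.

\subsection{A logistic sub-solution}

Since $g(s)/b(s)=\mu s+O(s^2)$ on $I$, we can fix $\delta\in(0,\beta_+)$ so small
that
\begin{equation}\label{logistic}
\frac{g(s)}{b(s)}\ge\mu s\Big(1-\frac s\delta\Big)\qquad\text{for all }s\in I .
\end{equation}

\begin{lem}\label{lem:gen}
Let $R\ge0$ and $t_0=t^\e-R\e^2$. There is $M=M(R)$ such that, for small $\e$,
\[
v_0(x)\ge M\e\quad\Longrightarrow\quad v(x,t_0)\ge\delta/2 .
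\]
\end{lem}

\begin{proof}
Take a closed collar of $\partial D$ on which $v_0$ has one strict sign, and let
$m_0\neq0$ be the minimum of $v_0$ there. Let $0\le\zeta\le1$ be smooth, equal to
$0$ near $\partial D$ and to $1$ outside the collar. Define $\psi$ by
$\delta\psi=\zeta v_0+(1-\zeta)m_0$. Then $\psi\in C^2(\overline D)$ is constant
near $\partial D$, $\delta\psi\le v_0$ everywhere, and
$\delta\psi\ge\min(v_0,|m_0|)$ where $v_0>0$.

With $E=e^{\mu t/\e^2}$ and a constant $B>0$, put
\[
S=1+E\psi-B\e^2E^2,\qquad
w=\begin{cases}\delta(1-1/S)&\text{if } S>0,\\ -\infty&\text{if } S\le0.\end{cases}
\]
At $t=0$ we have $w\le\delta(S-1)<\delta\psi\le v_0$. Moreover, where $S>0$,
\[
\e^2S_t=\mu(S-1)-\mu B\e^2E^2,\qquad
w\Big(1-\frac w\delta\Big)=\frac{\delta(S-1)}{S^2}.
\]
At a point where $w=v$ we have $w\in I$. There \eqref{logistic} applies and
$1/S=1-w/\delta\le C$, so that
\[
\frac{\cL w}{b(w)}\le\frac{\delta\e^2E^2}{S^2}
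\left[-\mu B+\frac1{b(w)}\Big(\frac{2|\nabla\psi|^2}{S}-\frac{\Delta\psi}{E}\Big)\right]
\le\frac{\delta\e^2E^2}{S^2}\,(C-\mu B),
\]
with $C$ independent of $B$. Fix $B>C/\mu$. Lemma \ref{lem:comp} gives $w<v$.

At time $t_0$ we have $E=e^{-\mu R}/\e$, so $S\ge1+e^{-\mu R}\psi/\e-B$. Let
$M=\delta(B+1)e^{\mu R}$ and $\e\le|m_0|/M$. If $v_0(x)\ge M\e$, then
$\delta\psi(x)\ge M\e$. Hence $S\ge2$ and $w\ge\delta/2$ at $(x,t_0)$.
\end{proof}

\section{Propagation of the interface}\label{sec:prop}

\subsection{A modified signed distance function}

By the regularity of $\Gamma_t$, there is $d_0>0$ such that the tube
$\{|\bar d|\le3d_0\}$ avoids $\partial D$ and $\bar d$, $\Delta\bar d$ are
$C^{2,1}$ in it. Let $h$ be smooth, odd and nondecreasing, with $h(s)=s$ on
$[0,d_0]$ and $h(s)=2d_0$ for $s\ge2d_0$. Put
\[
d=h(\bar d),\qquad k=\Delta d .
\]
Both functions belong to $C^{2,1}(\overline D\times[0,T])$ and are constant near
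$\partial D$, and $|\nabla d|=1$ where $|d|<d_0$. The function $d_t-\lambda_0k$
is Lipschitz in $x$ and vanishes on $\Gamma_t$, so
\begin{equation}\label{dist}
|d_t-\lambda_0k|\le C|d| .
\end{equation}
From \eqref{hyp0} and $t^\e=o(\e)$ we also obtain, for small $\e$,
\begin{equation}\label{dist0}
c\le\frac{v_0(x)}{d(x,0)}\le C\quad(x\notin\Gamma_0),\qquad
|d(x,t)-d(x,0)|\le\e\quad(0\le t\le t^\e).
\end{equation}

\subsection{Construction of the sub-solution}

To fit below the level $\delta/2$ of Lemma \ref{lem:gen}, the wave $V$ has to be
lowered by almost $\beta_+$. Set
\[
q_0=\beta_+-\delta/4,\qquad q_1=\beta_+-\delta/8 .
\]
The following observation of Fife and McLeod \cite{FM} permits this.

\begin{lem}\label{lem:FM}
There are $c_0,K>0$ such that
\[
g(V)-g(V-q)\le(Kb_*V'-3c_0)\,q\qquad\text{on }\R,\text{ for all } q\in[0,q_1].
\]
\end{lem}

\begin{proof}
The quotient $H(s,q)=(g(s)-g(s-q))/q$, with $H(s,0)=g'(s)$, is continuous on
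$[\beta_-,\beta_+]\times[0,q_1]$. It is negative for $s=\beta_\pm$, because
$g'(\beta_\pm)<0$ and $g(\beta_\pm-q)>0$ for $0<q<\beta_+$. So $H\le-3c_0$ near
these two sides of the rectangle, for some $c_0>0$. On the rest of the rectangle
$H$ is bounded and $\sigma(s)\ge c$. Since $V'=\sigma(V)$, any large $K$ will do.
\end{proof}

Let $\gamma=c_0/b^*$; this rate does not depend on $R$. Given $A\ge1$ and $L>0$,
define for $t_0\le t\le T$, with $\tau=(t-t_0)/\e^2$,
\[
q(t)=q_0e^{-\gamma\tau}+\e^2ALe^{Lt},\qquad
p(t)=K\Big(Ae^{Lt}+\frac{q_0}{\gamma}\big(1-e^{-\gamma\tau}\big)\Big).
\]
These functions satisfy
\begin{equation}\label{pq}
\e^2p'=Kq,\qquad -\e^2q'\le\gamma q,\qquad \e^2(1+p)\le Cq/L,
\end{equation}
with $C$ independent of $R$, $A$ and $L$. Our sub-solution is
\begin{equation}\label{sub}
w=V(z)+\e k\Psi(z)-q(t),\qquad z=\frac{d(x,t)}\e-p(t).
\end{equation}
It does not depend on $x$ near $\partial D$.

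\begin{lem}\label{lem:sub}
There is $L>0$ such that, for any $R\ge0$ and $A\ge1$, we have $\cL w<0$ on
$\overline D\times[t_0,T]$ when $\e$ is small.
\end{lem}

\begin{proof}
Given $R,A,L$, take $\e$ so small that $t_0>0$, $q\le q_1$, $\e p\le d_0/2$ and
$w\in I$. The constants in the $O$-terms below are then independent of $R,A,L$.
Differentiating \eqref{sub},
\begin{align*}
\e^2w_t&=(V'+\e k\Psi')(\e d_t-Kq)+\e^3k_t\Psi-\e^2q',\\
\e^2\Delta w&=(V''+\e k\Psi'')|\nabla d|^2+\e k(V'+\e k\Psi')
+2\e^2\Psi'\,\nabla k\cdot\nabla d+\e^3\Psi\Delta k .
\end{align*}
Where $|\nabla d|\ne1$ we have $|z|\ge d_0/(2\e)$. By \eqref{decay}, replacing
$|\nabla d|^2$ by $1$ therefore costs $O(\e^2)$. Using $b(w)=b(V)+O(\e+q)$, and
expanding $g$ about $V-q$, we find
\begin{align*}
\e^2b(w)w_t&=\e b(V)V'd_t-b(w)\big(KV'q+\e^2q'\big)+O(\e^2+\e q),\\
\e^2\Delta w&=V''+\e k(\Psi''+V')+O(\e^2),\\
g(w)&=g(V-q)+\e k\,g'(V)\Psi+O(\e^2+\e q).
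\end{align*}
Subtract the last two lines from the first and use \eqref{profiles}:
\begin{align*}
\cL w={}&\big[g(V)-g(V-q)-Kb(w)V'q\big]-b(w)\e^2q'\\
&+\e b(V)V'(d_t-\lambda_0k)+O(\e^2+\e q).
\end{align*}
The bracket is at most $-3c_0q$ by Lemma \ref{lem:FM}. The second term is at most
$b^*\gamma q=c_0q$. Since $d=\e(z+p)$, the third is $O(\e^2(1+p))$ by
\eqref{dist} and \eqref{decay}. With \eqref{pq} this gives
\[
\cL w\le\big(-2c_0+C_1/L+C_1\e\big)\,q,
\]
where $C_1$ is independent of $R,A,L$. Take $L=C_1/c_0$ and $\e<c_0/C_1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:gen} and \ref{thm:prop}}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
\emph{Step 1.} Fix $R\ge0$. By Lemma \ref{lem:gen} and \eqref{dist0}, there is
$M_1$ such that $v(x,t_0)\ge\delta/2$ wherever $d(x,t_0)\ge M_1\e$. Choose
$A\ge1$ with $V(M_1-KA)\le\beta_-+q_0/2$. Since $q(t_0)\ge q_0$ and $p(t_0)=KA$,
the function \eqref{sub} satisfies, at time $t_0$ and for small $\e$,
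\begin{align*}
w&\le\beta_+-q_0+C\e=\delta/4+C\e<v &&\text{where } d\ge M_1\e,\\
w&\le\beta_--q_0/2+C\e<v &&\text{where } d<M_1\e .
\end{align*}
The last inequality follows from \eqref{outer}, because $t_0/\e^2\to\infty$. By
Lemmas \ref{lem:comp} and \ref{lem:sub}, $w<v$ on $\overline D\times[t_0,T]$.

Remark \ref{rmk:sym} gives the corresponding upper bound. Let $\gamma$ now denote
the smaller of the two rates; it is still independent of $R$. As $p$ is bounded
uniformly in $\e$, there is $C_R$ such that, on $\overline D\times[t_0,T]$,
\begin{equation}\label{sandwich}
\begin{gathered}
V\Big(\frac d\e-C_R\Big)-r\le v\le V\Big(\frac d\e+C_R\Big)+r,\\
r=(\beta_+-\beta_-)e^{-\gamma(t-t_0)/\e^2}+C_R\e .
\end{gathered}
\end{equation}

\emph{Step 2.} Put $\eta'=C_\vp\eta$, and choose $R$ with
$(\beta_+-\beta_-)e^{-\gamma R}\le\eta'/4$. Then $r\le\eta'/2$ for
$t\ge t^\e=t_0+R\e^2$ and small $\e$. Next choose $C$ with
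\[
V(C-C_R)\ge\beta_+-\eta'/2,\qquad V(C_R-C)\le\beta_-+\eta'/2 .
\]
For $t^\e\le t\le T$, \eqref{sandwich} shows that
$\beta_--\eta'\le v\le\beta_++\eta'$ everywhere, and that
$|v-\beta_\pm|\le\eta'$ where $\pm d\ge C\e$. When $C\e<d_0$, the last condition
is equivalent to $\pm\bar d\ge C\e$. The theorem follows, since $\vp^{-1}$ is
increasing with Lipschitz constant $1/C_\vp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $C$ be the constant of Theorem \ref{thm:prop}. If $M_0$ is large, then by
\eqref{dist0} the inequality $\pm(u_0(x)-\alpha)\ge M_0\e$ implies
$\pm d(x,t^\e)\ge C\e$. Apply Theorem \ref{thm:prop} at $t=t^\e$.
\end{proof}

\section{Proof of Theorem \ref{thm:profile}}\label{sec:profile}

In the stretched variables $X=(y',y_N,\tau)\in\R^{N-1}\times\R\times\R$ the
equation becomes
\begin{equation}\label{eternal}
b(w)w_\tau=\Delta w+g(w).
\end{equation}
We use the following consequence of the interior Krylov--Safonov and Schauder
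estimates \cite[Chapters IV and VII]{Lie}: for some $\theta\in(0,1)$, classical
solutions of \eqref{eternal} on a cylinder, with values in $I$, are uniformly
bounded in $C^{2+\theta,1+\theta/2}$ on each compact subset. The next lemma is
proved by sliding, as in \cite{BH}.

\begin{lem}\label{lem:liouville}
Let $w$ solve \eqref{eternal} on $\R^N\times\R$, with
$V(y_N-C)\le w\le V(y_N+C)$. Then $w=V(y_N-a)$ for some $a\in\R$.
\end{lem}

\begin{proof}
Let $\cK$ be the set of all such solutions, for the given $C$. It is invariant
under translations in $(y',\tau)$. By the interior estimates it is bounded in
$C^{2,1}$ and compact in $C^{2,1}_{\rm loc}$, and $w_\tau\to0$ as
$|y_N|\to\infty$, uniformly on $\cK$.

Fix $(\xi,\tau_0)\in\R^{N-1}\times\R$. For $0\le s\le2C$ set
\[
P_s=(\xi,s,\tau_0),\qquad w^s=w(\cdot+P_s),\qquad
m(s)=\sup_{w\in\cK}\ \sup_X\,(w-w^s)(X).
\]
The function $m$ is continuous and nonnegative, and $m(2C)=0$. Suppose that
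$m(0)>0$, and let $s_*>0$ be the first zero of $m$.

For $s<s_*$, compactness and the bounds by $V$ show that $m(s)$ is attained by
some $w\in\cK$ at a point $X=(0,y_N,0)$. There $w_\tau=w^s_\tau$ and
$\Delta w\le\Delta w^s$, so
\[
\big(b(w)-b(w^s)\big)w_\tau\le g(w)-g(w^s).
\]
For large $|y_N|$ the right side is at most $-c\,m(s)$, while the left side is at
least $-C'|w_\tau|\,m(s)$ with $w_\tau$ small. Hence $y_N$ is bounded
independently of $s$.

Letting $s\uparrow s_*$, we obtain $w\in\cK$ such that $Z=w^{s_*}-w\ge0$ vanishes
at a point with $\tau=0$. Now $b(w^{s_*})Z_\tau=\Delta Z+\ell Z$ with $\ell$
bounded, so $Z\equiv0$ for $\tau\le0$ by the strong maximum principle. Depending
on the sign of $\tau_0$, it follows that $w(nP_{s_*})=w(0)$ for all positive
integers $n$ or for all negative integers $n$. This is impossible, since
$w(nP_{s_*})\to\beta_\pm$ as $n\to\pm\infty$ and $\beta_-<w(0)<\beta_+$.

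Thus $m(0)=0$ for every $(\xi,\tau_0)$, so each $w\in\cK$ depends only on $y_N$.
Then $w''+g(w)=0$ and $w(\pm\infty)=\beta_\pm$. Integration gives $w'=\sigma(w)$,
so $w$ is a translate of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Continue $\Gamma_t$ slightly beyond $T$, and use \eqref{sandwich} with $R=0$ on
the longer interval. Consider sequences $\e_j\to0$, $x_j\in D$ and
$t_j\in[\rho t^{\e_j},T]$, and suppose first that $d(x_j,t_j)/\e_j$ is bounded.
Choose rotations $Q_j$ with $Q_je_N=\nabla d(x_j,t_j)$, and put
\[
w_j(y,\tau)=\vp\big(u^{\e_j}(x_j+\e_jQ_jy,\ t_j+\e_j^2\tau)\big).
\]
Locally uniformly in $(y,\tau)$ we have $d/\e_j=d(x_j,t_j)/\e_j+y_N+o(1)$, and
$r\to0$ because $\rho>1$. By \eqref{sandwich}, the interior estimates and Lemma
\ref{lem:liouville}, a subsequence satisfies
\begin{equation}\label{blowup}
w_j\to V(y_N-a)\quad\text{in }C^{2,1}_{\rm loc},\text{ for some }a\in\R .
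\end{equation}

By Theorem \ref{thm:prop}, $\pm v>0$ where $\pm d\ge C\e$. For small $\e$ and
$\rho t^\e\le t\le T$, we also have $\nabla v\cdot\nabla d>0$ where $|d|\le C\e$,
since otherwise \eqref{blowup} would give $V'(-a)\le0$. So $v$ has exactly one
zero on each normal segment of this tube. By the implicit function theorem,
$\Gamma_t^\e$ is a graph over $\Gamma_t$, and $d^\e$ has the sign of $v$.

Finally, take arbitrary sequences $\e_j,x_j,t_j$ as above. Along a subsequence,
$d(x_j,t_j)/\e_j$ either tends to $\pm\infty$ or is bounded. In the first case
$d^{\e_j}(x_j,t_j)/\e_j\to\pm\infty$, and $v(x_j,t_j)\to\beta_\pm$ by
\eqref{sandwich}. In the second case we may assume \eqref{blowup}. The zero sets
of $w_j(\cdot,0)$ then converge locally to the plane $\{y_N=a\}$, so
$d^{\e_j}(x_j,t_j)/\e_j\to-a$, while $v(x_j,t_j)\to V(-a)$. In both cases
$v-V(d^{\e_j}/\e_j)\to0$ at $(x_j,t_j)$. The convergence is therefore uniform,
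and it remains to apply $\vp^{-1}$.
\end{proof}

\end{document}
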